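\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Equicontinuity and quasi-isometry of leaves]
{Equicontinuity and quasi-isometry of leaves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

This paper deals with the way in which the transverse dynamics of a
compact foliated space controls the large scale geometry of its leaves.
For a Riemannian foliation of a compact connected manifold, B.~Reinhart
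\cite{Reinhart} found that the leaves share a universal cover, and the
structure theory of P.~Molino \cite{Molino} shows that their holonomy
covers are quasi-isometric. E.~Ghys \cite[Appendix~E]{Molino} proposed
equicontinuity, a condition already used by R.~Sacksteder
\cite{Sacksteder}, as the topological substitute for a transverse
Riemannian metric. J.~A.~\'Alvarez L\'opez and A.~Candel then proved that
the leaves without holonomy of a compact, strongly equicontinuous and
quasi-effective foliated space with connected leaf space have a single
coarse quasi-isometry type. They deduced this from a uniform statement
about orbits of pseudogroups \cite[Theorems~10.1 and~17.1]{AC}. Our
purpose is to give a short proof of these results, with the same
hypotheses and the same uniformity.

The later works \cite{AM,ACbook} refer to \cite{AC} for this theorem, and
we know of no other proof. The argument of \cite{AC} compares the orbits
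of nearby points $x$ and $y$ by the map $h(x)\mapsto h(y)$. This map is
defined on a whole orbit, and takes values in an orbit of a larger
pseudogroup with different generators. Much preparation is therefore
needed: a second recurrent system of generators (Corollary~4.5 there), the
invariance of the coarse geometry under changes of transversal and
generators (Theorem~4.6), common domains for arbitrarily long composites
(Proposition~8.9), and control of their images (Proposition~9.9). The
density of the orbits without holonomy, a Baire category result, is also
used.

We keep the idea of applying one transformation to both points, but treat
the result as a partial bijection in which $x$ and $y$ play the same role.
The transversal and the word metric never change, and only words of
bounded length have to be extended. A single induction shows both that the
bijection is defined on a net and that it is Lipschitz there. The opposite
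inequality and coarse surjectivity follow by exchanging $x$ and $y$.
Moreover, the bijection relates germs rather than points, so there is no
need to avoid orbits with holonomy. None of the preparatory results just
listed is used. The proof consists of two compactness lemmas, in
Section~\ref{s:equi}, and the argument of Section~\ref{s:main}. It also
gives the version for holonomy covers that is announced without proof in
\cite[Section~17]{AC}.

Some other ingredients are borrowed. Spaces of germs with a word metric
appear as germ covers in \cite{AM}, and as Cayley graphs of groupoids in
the work of V.~Nekrashevych \cite{Nek}, who also transports words between
nearby base points. Moving a geodesic into a net is the device of the
\v{S}varc--Milnor lemma \cite[I.8.19]{BH}; it serves in
\cite[Lemma~4.7]{AC} to change generators.

The last section is not needed for the main theorem. It proves the
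differentiable versions \cite[Theorems~17.2 and~17.3]{AC} from the same
symmetric point of view. The covering argument is that of \cite{AC}, but
the embedding in Hilbert space and the normal bundles are replaced by one
equation on the product of two leaves.

\section{Word metrics on germs and orbits}\label{s:words}

Let $\HH$ be a pseudogroup of local homeomorphisms of a locally compact
Polish space $Z$. Fix any metric $\rho$ inducing the topology of $Z$, with
open balls $B(a,r)$. Let $U\subset Z$ be a relatively compact open set
meeting all orbits, and let $\GG$ consist of the maps in $\HH$ with domain
and image in $U$.

A finite symmetric set $E$ of generators of $\GG$ is a \emph{system of
compact generation} of $\HH$ on $U$ if each $g\in E$ has an extension
$\bar g\in\HH$ with $\overline{\dom g}\subset\dom\bar g$
\cite{Haefliger}. A \emph{word} of length $k$ is a composite of $k$
elements of $E$, with its maximal domain; the word of length $0$ is
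$\id_U$. The germ $\gamma=[h]_x$ of $h\in\GG$ at $x$ has \emph{source} $x$
and \emph{target} $t(\gamma)=h(x)$, and $|\gamma|$ denotes the least
length of a word representing it. For $a,b$ in one $\GG$-orbit, $d_E(a,b)$
is the least length of a germ from $a$ to $b$.

Let $\Gamma_x$ be the set of germs of $\GG$ with source $x$, with the
metric $d(\gamma,\gamma')=|\gamma'\gamma^{-1}|$. Right multiplication by a
germ from $y$ to $x$ is an isometry $\Gamma_x\to\Gamma_y$, so the isometry
class of $\Gamma_x$ depends only on the orbit of $x$. The orbit has
\emph{trivial group of germs} if the only germ from $x$ to $x$ is that of
the identity. In this case $t:\Gamma_x\to(\GG(x),d_E)$ is an isometry.

\begin{defn}[{\cite[Definition~4.2]{AC}}]\label{d:recurrent}
The system $E$ is \emph{recurrent} if there are a compact set
$K_0\subset U$ and an integer $R$ such that every point of $U$ is the
source of a germ of length $\le R$ with target in $K_0$.
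\end{defn}

A subset of a metric space is an \emph{$R$-net} if every point is at
distance $\le R$ from one of its points. Thus recurrence says that the
germs with target in $K_0$ form an $R$-net in every $\Gamma_x$. A
\emph{coarse quasi-isometry} is a $C$-bi-Lipschitz bijection between
$R$-nets of two metric spaces, and a family of these is \emph{uniform} if
the same $C$ and $R$ serve for all its members.

Coarse quasi-isometries can be composed, in the following standard way.
Moving each point into the first net turns a coarse quasi-isometry into an
everywhere defined map $f$ such that, for some $\lambda\ge1$, the image of
$f$ is a $\lambda$-net and
$$
\lambda^{-1}d(a,b)-\lambda\le d(f(a),f(b))\le\lambda\,d(a,b)+\lambda\;.
$$
A composite of maps of this kind is again of this kind. Conversely, such
an $f$ restricts to a $2\lambda$-bi-Lipschitz bijection between nets on
any maximal $2\lambda^2$-separated set. At each step the new constants
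depend only on the old ones.

\section{Equicontinuous and quasi-effective pseudogroups}\label{s:equi}

\begin{defn}[{\cite[Definitions~8.4 and~9.4]{AC}}]\label{d:equi}
The pseudogroup $\HH$ is \emph{strongly equicontinuous} if there are a
symmetric generating set $S_1$ closed under composition, an open cover
$\{Z_i\}$ of $Z$, and metrics $d_i$ inducing the topologies of the sets
$Z_i$, with the following property. For each $\epsilon>0$ there is
$\delta>0$ such that
$$
d_i(a,b)<\delta\Longrightarrow d_j(h(a),h(b))<\epsilon
$$
for all $h\in S_1$, all $i,j$, and all $a,b\in Z_i\cap h^{-1}(Z_j)$.

It is \emph{quasi-effective} if it has a symmetric generating set $S_2$,
closed under composition, in which every map that fixes a non-empty open
set pointwise is the identity of its domain.
\end{defn}

In \cite{AC} the metrics $d_i$ are also subject to a compatibility
condition on overlaps, which will not be needed. The first lemma restates
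the hypotheses in terms of $\rho$.

\begin{lemma}\label{l:S}
If $\HH$ is strongly equicontinuous, there is a symmetric set
$S\subset\GG$, containing $\id_U$ and closed under composition and
restriction to open sets, such that:
\begin{itemize}
\item[(i)] every germ of $\GG$ is a germ of a map in $S$;
\item[(ii)] for each $\epsilon>0$ there is $\delta>0$ such that
$\rho(h(a),h(b))<\epsilon$ whenever $h\in S$, $a,b\in\dom h$ and
$\rho(a,b)<\delta$; and
\item[(iii)] if $\HH$ is quasi-effective, two maps in $S$ with the same
germ at one point agree on the intersection of their domains.
\end{itemize}
\end{lemma}

\begin{proof}
Take $S_1$ and $S_2$ as in Definition~\ref{d:equi}, with $S_2=\HH$ if
$\HH$ is not quasi-effective. Cover $\overline U$ by finitely many open
sets $V_k$, each with compact closure contained in some $Z_{i(k)}$. Let
$S$ consist of the identity maps of open subsets of $U$, and of those
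$h\in\GG$ that have domain in some $V_k$, image in some $V_l$, and
extensions in both $S_1$ and $S_2$. The closure properties and (i) are
immediate. Property~(ii) holds because $\rho$ and $d_{i(k)}$ are uniformly
equivalent on each of the finitely many compact sets $\overline{V_k}$. For
(iii), if $f,g\in S$ have a common germ, then $f\circ g^{-1}$ fixes a
non-empty open set pointwise. So it is the identity of its domain
$g(\dom f\cap\dom g)$.
\end{proof}

The second lemma is a Lebesgue number argument; compare
\cite[Lemma~2.1.1]{Nek}.

\begin{lemma}\label{l:short}
Let $S$ be as above, let $E$ be a system of compact generation on $U$, let
$K\subset U$ be compact, and let $n\ge0$. There are $\epsilon>0$ and
$C\ge1$ such that every germ of length $\le n$, with source $a\in K$ and
target in $K$, is represented by some $f\in S$ which is defined on
$B(a,\epsilon)$ and whose germs all have length $\le C$.
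\end{lemma}

\begin{proof}
There are finitely many words of length $\le n$, so it suffices to treat
the germs of one word $w=g_k\circ\dots\circ g_1$. Let
$\bar w=\bar g_k\circ\dots\circ\bar g_1$ (or $\id_Z$ if $k=0$). By
continuity and induction on $k$, we have
$\overline{\dom w}\subset\dom\bar w$. Hence the closure $A$ of
$K\cap w^{-1}(K)$ is a compact subset of $K\cap\dom\bar w$, and
$\bar w(A)\subset K$. The germs of $\bar w$ at points of $A$ are therefore
germs of $\GG$. So $A$ is covered by finitely many open sets, on each of
which $\bar w$ belongs to $S$ and agrees with a word. Let $C$ bound the
lengths of these words, and choose $\epsilon$ so that each ball
$B(a,\epsilon)$, $a\in A$, lies in one of these sets.
\end{proof}

\section{Coarse quasi-isometries between orbits}\label{s:main}

\begin{theorem}\label{t:main}
Let $\HH$ be a strongly equicontinuous and quasi-effective pseudogroup on
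a locally compact Polish space $Z$, with $Z/\HH$ connected. Let $\GG$ be
its restriction to a relatively compact open set $U$ meeting all orbits,
and let $E$ be any recurrent system of compact generation of $\HH$ on $U$.
Then the spaces $\Gamma_x$, $x\in U$, are uniformly coarsely
quasi-isometric to each other. In particular, so are the $\GG$-orbits with
trivial group of germs, endowed with $d_E$.
\end{theorem}

\begin{proof}
Take $K_0$ and $R$ from Definition~\ref{d:recurrent}, and $S$ from
Lemma~\ref{l:S}. Let $K\subset U$ be a compact neighborhood of $K_0$. Take
$\epsilon$ and $C$ from Lemma~\ref{l:short} for $K$ and $n=2R+1$, and
decrease $\epsilon$ so that $B(a,\epsilon)\subset K$ for all $a\in K_0$.
Let $\delta$ correspond to $\epsilon$ by Lemma~\ref{l:S}(ii).

Fix $x,y\in K$ with $\rho(x,y)<\delta$. By Lemma~\ref{l:S}(iii), the rule
$$
\phi:[h]_x\longmapsto[h]_y\qquad(h\in S,\ x,y\in\dom h)
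$$
is a well defined bijection from a subset of $\Gamma_x$ to a subset of
$\Gamma_y$. Exchanging $x$ and $y$ replaces $\phi$ by $\phi^{-1}$. By the
choice of $\delta$,
\begin{equation}\label{e:close}
\rho\bigl(t(\gamma),t(\phi(\gamma))\bigr)<\epsilon
\qquad\text{for all }\gamma\in\dom\phi\;.
\end{equation}
Let $N_x\subset\Gamma_x$ and $N_y\subset\Gamma_y$ be the sets of germs
with target in $K$. Both are $R$-nets.

\begin{claim}\label{cl:lipschitz}
The map $\phi$ is defined on all of $N_x$, and is $C$-Lipschitz there.
\end{claim}

The germ $[\id_U]_x$ lies in $N_x\cap\dom\phi$. So it is enough to show
that, if $\gamma\in N_x\cap\dom\phi$, $\gamma'\in N_x$ and
$d(\gamma,\gamma')=k$, then $\gamma'\in\dom\phi$ and
$d(\phi(\gamma),\phi(\gamma'))\le Ck$. Join $\gamma$ to $\gamma'$ by $k$
steps of length one, and move each intermediate point a distance $\le R$
into $N_x$. This gives a sequence
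$\gamma=\gamma_0,\gamma_1,\dots,\gamma_k=\gamma'$ in $N_x$ with
$d(\gamma_j,\gamma_{j+1})\le2R+1$.

Suppose that $\gamma_j=[h]_x$ with $h\in S$ and $x,y\in\dom h$.
Lemma~\ref{l:short} represents $\gamma_{j+1}\gamma_j^{-1}$ by a map
$f\in S$ defined on $B(h(x),\epsilon)$, and this ball contains $h(y)$
by~\eqref{e:close}. Thus $f\circ h\in S$ is defined at both $x$ and $y$.
Hence $\gamma_{j+1}=[f\circ h]_x$ lies in $\dom\phi$, and
$$
d\bigl(\phi(\gamma_j),\phi(\gamma_{j+1})\bigr)
=\bigl|[f]_{h(y)}\bigr|\le C\;.
$$
Claim~\ref{cl:lipschitz} follows by induction on $j$.

By symmetry, $\phi^{-1}$ is defined and $C$-Lipschitz on $N_y$. Therefore
$$
\phi:N_x\cap\phi^{-1}(N_y)\longrightarrow N_y\cap\phi(N_x)
$$
is a $C$-bi-Lipschitz bijection. By~\eqref{e:close} and the choice of
$\epsilon$, these two sets contain all germs with target in $K_0$ of
$\Gamma_x$ and $\Gamma_y$, respectively, so they are $R$-nets. We have
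obtained a coarse quasi-isometry between $\Gamma_x$ and $\Gamma_y$ with
constants $C$ and $R$.

Finally, cover $K_0$ by finitely many, say $m$, open sets contained in $K$
and of diameter $<\delta$. Their images form an open cover of the
connected space $Z/\HH$. So any two orbits are joined by a chain of at
most $m$ steps, in which consecutive orbits meet the same one of these
sets. Since $\Gamma_x$ depends, up to isometry, only on the orbit of $x$,
the theorem follows by composing at most $m$ coarse quasi-isometries with
constants $C$ and $R$.
\end{proof}

\section{Leaves and their holonomy covers}\label{s:leaves}

Let $X$ be a compact foliated space with leaves of dimension $n$; see
\cite[Chapter~11]{CC} for the basic notions. Choose a finite regular cover
by flow boxes $W_i$, with leaf coordinates $u_i:W_i\to\R^n$ and transverse
projections $p_i:W_i\to T_i$, obtained by shrinking another regular cover.
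Let $\HH$ be the holonomy pseudogroup of the larger cover. It acts on the
disjoint union $Z$ of the larger transversals, and $Z/\HH$ is the leaf
space. The open set $U=\bigsqcup_iT_i$ is relatively compact in $Z$ and
meets all orbits.

Let $E$ be the set of transition maps $h_{i,j}$, given by
$p_j=h_{i,j}\circ p_i$ on $W_i\cap W_j$. They generate the restriction
$\GG$ of $\HH$ to $U$, because every leafwise path is covered by a chain
of plaques. The transition maps of the larger cover extend them to
neighborhoods of the closures of their domains. So $E$ is a system of
compact generation.

The orbit $(\GG(x),d_E)$ is the set of plaques of a leaf, with the graph
metric in which intersecting plaques are adjacent. In the same way,
$\Gamma_x$ is the set of plaques of its holonomy cover. These metric
spaces define the coarse quasi-isometry types of the leaf and of its
holonomy cover. As in \cite{AC}, $X$ is called strongly equicontinuous, or
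quasi-effective, when the representatives of its holonomy pseudogroup have
that property.

\begin{theorem}\label{t:leaves}
Let $X$ be a compact, strongly equicontinuous and quasi-effective foliated
space with connected leaf space. Then the holonomy covers of its leaves
are uniformly coarsely quasi-isometric to each other. In particular, so
are the leaves without holonomy.
\end{theorem}

\begin{proof}
Choose compact sets $Q_i\subset W_i$ covering $X$. A point of $U$ has the
form $p_i(a)$ with $a\in W_i\cap Q_j$ for some $j$, and $h_{i,j}$ takes it
into $p_j(Q_j)$. Thus $E$ is recurrent, with $K_0=\bigsqcup_jp_j(Q_j)$ and
$R=1$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}
It suffices to assume each hypothesis for one representative of the
holonomy pseudogroup. Take the flow boxes so small that the equivalence
with that representative provides an embedding $\psi_i$ of each
transversal, with image in one member of the cover in
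Definition~\ref{d:equi}. Then $\HH$ satisfies that definition with the
pulled back metrics and the maps $\psi_j^{-1}\circ h\circ\psi_i$, where
$h$ runs over the restrictions of maps in $S_1$, or in $S_2$.
\end{rem}

\section{Quasi-isometries via diffeomorphisms}\label{s:smooth}

Suppose now that $X$ is of class $C^2$, and give its leaves a metric
tensor that is continuous on $X$. The leaves are complete because $X$ is
compact.

\begin{theorem}\label{t:smooth}
Let $X$ be a compact, strongly equicontinuous foliated space of class
$C^2$ with connected leaf space. There is $\Lambda\ge1$ such that the
universal covers of any two leaves are related by a $\Lambda$-bi-Lipschitz
$C^1$ diffeomorphism. If $X$ is quasi-effective, the same holds for the
holonomy covers.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{s:leaves}, take $S$ from
Lemma~\ref{l:S}, and let $D$ be a metric inducing the topology of $X$. Let
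$\{\chi_i\}$ be a leafwise $C^1$ partition of unity with compact supports
$Q_i\subset W_i$. The pairs $(a,b)$ such that $b\in W_i$ whenever
$a\in Q_i$ form an open neighborhood $\Omega$ of the diagonal of
$X\times X$. On $\Omega$, define the leafwise tangent vector
$$
\sigma(a,b)=\sum_i\chi_i(a)\,(d_au_i)^{-1}\bigl(u_i(b)-u_i(a)\bigr)
\in T_aX\;.
$$
In flow box coordinates, $\sigma$ and its leafwise partial derivatives are
continuous. On the diagonal we have $\sigma=0$ and $\partial_b\sigma=I$,
and hence $\partial_a\sigma=-I$. So each point has an open neighborhood
$O$ with $O\times O\subset\Omega$ such that, whenever $Q_i$ and $Q_j$ meet
$O$:
\begin{itemize}
\item[(a)] $O\subset W_i\cap W_j$, and $p_j=h\circ p_i$ on $O$ for some
$h\in S$;
\item[(b)] if $(a,b)$ and $(a',b')$ are zeros of $\sigma$ in $O\times O$
with $p_i(a)=p_i(a')$ and $p_i(b)=p_i(b')$, then $a=a'$ if and only if
$b=b'$; and
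\item[(c)] at each zero $(a,b)\in O\times O$, the kernel of the leafwise
differential of $\sigma$ is the graph of a $2$-bi-Lipschitz linear map
$T_aX\to T_bX$.
\end{itemize}
Indeed, let $O$ miss the sets $Q_i$ that do not contain the point. For
small $O$, (a) follows from Lemma~\ref{l:S}(i), and (c) from continuity.
Property~(b) holds inside any coordinate box with convex plaques where
$\|\partial_b\sigma-I\|$ and $\|\partial_a\sigma+I\|$ are at most $1/2$,
since there $\sigma$ is injective along plaques in each variable. These
properties pass to open subsets. By compactness, they hold on all open
$D$-balls of some radius $2\eta>0$.

\begin{claim}\label{cl:paths}
Let $\alpha,\beta:[0,1]\to X$ be leafwise paths with
$D(\alpha(s),\beta(s))<2\eta$ for all $s$. If $\alpha(0)\in Q_i$ and
$\alpha(1)\in Q_j$, then the holonomies of $\alpha$ and $\beta$ from $T_i$
to $T_j$ are germs of one map $h\in S$.
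\end{claim}

To see this, divide $\alpha$ into pieces, each lying in some $Q_k$. By
(a), the corresponding piece of $\beta$ lies in $W_k$, so both pieces lie
in plaques of $W_k$. At each division time $s$, including $0$ and $1$,
apply (a) to the ball centered at $\alpha(s)$. It gives one element of $S$
that performs the change of flow box for both paths. The composite of
these elements is the required $h$.

For each $j$, the zeros $(a,b)$ of $\sigma$ with $a\in Q_j$ and
$D(a,b)=\eta$ form a compact set. On it $p_j(a)\ne p_j(b)$, by (b) applied
to $(a,a)$ and $(a,b)$. So $\rho(p_j(a),p_j(b))\ge\epsilon$ on all these
sets, for some $\epsilon>0$. Let $\delta$ correspond to $\epsilon$ by
Lemma~\ref{l:S}(ii).

Let $x\in Q_i$, and let $L$ be its leaf. By the implicit function theorem
with a continuous parameter, $x$ has an open neighborhood $V_x$ such that
every leaf $L'$ meeting $V_x$ contains a point $y$ with
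$$
\sigma(x,y)=0\;,\qquad D(x,y)<\eta\;,\qquad\rho(p_i(x),p_i(y))<\delta\;.
$$
By (c), the zeros of $\sigma$ in $L\times L'$ with $D<2\eta$ form a $C^1$
submanifold. Let $M$ be its component through $(x,y)$. Applying
Claim~\ref{cl:paths} to paths in $M$ gives $\rho(p_j(a),p_j(b))<\epsilon$
whenever $(a,b)\in M$ and $a\in Q_j$. Thus $D$ omits the value $\eta$ on
$M$, and so $D<\eta$ there. It follows that $M$ is closed in $L\times L'$,
and hence complete.

By (c), the projections of $M$ to $L$ and $L'$ are local diffeomorphisms
that shorten vectors by a factor of at most $\sqrt5$. Completeness allows
every $C^1$ path to be lifted, so both are covering maps. Again by (c),
the two metrics pulled back to $M$ give lengths that differ by a factor of
at most $2$. Passing to the universal cover of $M$, we get a
$2$-bi-Lipschitz diffeomorphism between the universal covers of $L$ and
$L'$.

Suppose that $X$ is quasi-effective. Let $\alpha$ be a loop in $L$ at $x$
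with trivial holonomy, and lift it to a path $(\alpha,\beta)$ in $M$
starting at $(x,y)$. The map $h$ of Claim~\ref{cl:paths}, with $j=i$, is
the identity of its domain by Lemma~\ref{l:S}(iii). Hence
$p_i(\beta(1))=p_i(y)$, and then $\beta(1)=y$ by (b). So $\beta$ is a loop
with trivial holonomy. The same argument applies with the two leaves
exchanged. Therefore the kernels of the holonomy representations of $L$
and $L'$ are the images of one subgroup of $\pi_1(M,(x,y))$. The
corresponding cover of $M$ is the holonomy cover of both leaves, and it
gives a $2$-bi-Lipschitz diffeomorphism as before.

Finally, $X$ is covered by finitely many, say $m$, of the sets $V_x$. The
covers of two leaves meeting the same $V_x$ are related by a
$4$-bi-Lipschitz diffeomorphism. The chain argument in the proof of
Theorem~\ref{t:main} now gives the result with $\Lambda=4^m$.
\end{proof}

\end{document}
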